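\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cP{\mathcal P}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The Drinfel'd polynomials\\ of the twisted Grassmann graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ denote a prime power and let $D\geq 2$ denote an integer. We
consider the twisted Grassmann graph with diameter $D$ over $\F_q$.
This graph has two kinds of vertices. For a base vertex of one kind the
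Terwilliger algebra $T$ is thin, and Tanaka and Wang found its irreducible
modules. We settle the problem for a base vertex of the other kind, for which
$T$ is not thin once $D\geq3$. We find all the irreducible $T$-modules and
their multiplicities in the standard module. Each module is identified by
its endpoint, dual endpoint, diameter, and Drinfel'd polynomial. We show
that every nonthin module has shape $(1,2,\ldots,2,1)$. The roots of its
Drinfel'd polynomial consist of a geometric progression and one further
root, which satisfies an explicit quadratic equation.

\bigskip
\noindent{\bf Keywords}. Tridiagonal pair, Drinfel'd polynomial,
distance-regular graph, Terwilliger algebra.

\noindent{\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 15A21, 17B37, 33D45.
\end{abstract}

\section{The twisted Grassmann graph}

\noindent
In all that follows, $q$ is a prime power and $D\geq 2$ is an integer. We
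write $[n]=(q^n-1)/(q-1)$, and $\gauss{n}{i}$ is the Gaussian binomial
coefficient. Fix a vector space $F$ over $\F_q$ with dimension $2D+1$, and
a hyperplane $H$ of $F$. Let $X^0$ denote the set of $(D+1)$-dimensional
subspaces of $F$ that are not contained in $H$. Let $X^{+}$ (resp. $X^-$)
denote the set of subspaces of $H$ with dimension $D+1$ (resp. $D-1$).

\begin{definition}\rm\cite{DK}
The {\it Grassmann graph} $\Gamma$ has vertex set $X^0\cup X^+$. The
{\it twisted Grassmann graph} $\tilde\Gamma$ has vertex set $X^0\cup X^-$.
In either graph, vertices $y,y'$ are adjacent whenever $\partial(y,y')=1$,
where
\[
\partial(y,y')=(\dim y+\dim y')/2-\dim(y\cap y').
\]
\end{definition}

\noindent
Both graphs are distance-regular with diameter $D$ and distance function
$\partial$, and they have the same intersection numbers \cite{DK,TW}.
They are $Q$-polynomial, and the $i$th dual eigenvalue is an affine
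function of $q^{-i}$ \cite[Sections 8.4, 9.3]{BCN}.

\begin{definition}\label{def:A}\rm
Fix $x\in X^0$. For either graph let $B$ denote the adjacency matrix plus
$[D+1]I$, and put
\[
A=q^{-D-1}(q-1)^2B+2I.
\]
Let $A^*$ denote the diagonal matrix with $(y,y)$-entry
$q^{D-\partial(x,y)}$. The {\it Terwilliger algebra} $T$ is the
$\C$-algebra generated by $A,A^*$ \cite{Ter}. The {\it standard module}
$V$ of $\Gamma$ (resp. $\tilde V$ of $\tilde\Gamma$) is the Hermitian space
that has the vertices as an orthonormal basis.
\end{definition}

\noindent
In the $Q$-polynomial ordering, the $j$th eigenvalue of $B$ is
$q^j[D+1-j]^2$, and that of $A$ is
\[
\theta_j=q^{D+1-j}+q^{j-D-1}\qquad\qquad(0\leq j\leq D).
\]
The standard module is an orthogonal direct sum of irreducible $T$-modules.
On such a module $W$ the matrices $A,A^*$ act as a {\it tridiagonal pair}
\cite[Example 1.4]{ITT}: each is diagonalizable and block tridiagonal on
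the suitably ordered eigenspaces of the other, and they have no common
invariant subspace besides $0,W$. The ordered eigenvalues have the form
$\{\theta_{t+i}\}_{i=0}^d$ and $\{q^{D-r-i}\}_{i=0}^d$. The integers
$r,t,d$ are the {\it endpoint}, {\it dual endpoint}, and {\it diameter} of
$W$. The sequence of dimensions of the eigenspaces of $A^*$ is the
{\it shape}. We call $W$ {\it thin} whenever its shape is $(1,\ldots,1)$.
An {\it isomorphism} is a linear bijection that commutes with $A$ and $A^*$.
This notion lets us compare modules for the two graphs.

\medskip\noindent
We summarize what is known. For $\Gamma$ all the irreducible modules are
thin, and they have been determined \cite{Dunkl,LIW,Ter,Wat}. The survey
\cite[Section 18]{DKT} poses the corresponding problem for $\tilde\Gamma$.
The stabilizer of $H$ has vertex orbits $X^0$, $X^-$, so there are two
cases. Bang, Fujisaki, and Koolen \cite{BFK} computed the spectra of the
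local graphs, and thereby the modules with endpoint one. Their work shows
that nonthin modules occur for a base vertex in $X^0$; see \cite{HI} for the
general structure of nonthin modules with endpoint one. Tanaka and Wang
\cite{TW} found all the irreducible modules for a base vertex in $X^-$, and
these are thin. To our knowledge the case of a base vertex in $X^0$ has
remained open beyond endpoint one.

\medskip\noindent
Here is an outline of our solution. Ito and Terwilliger \cite{drin} attach
to a tridiagonal pair its Drinfel'd polynomial, and they compute its roots
in the thin case. We regard this polynomial as a linear function of a
spectral measure. Then we can find it without having a basis for the module,
and afterwards read off from its roots that the module is not thin. In this
way we obtain two families of irreducible modules. The first consists of the
modules for $\Gamma$, with altered multiplicities. The second is indexed by
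integers $\nu,\alpha,\beta\geq0$ and a real number $z\neq1$ such that
\[
\alpha\neq\beta,\qquad 2m\leq n,\qquad
(z-q^\alpha)(z-q^{n+1-\alpha})
=q^{\beta}+q^{n+1-\beta}-q^\alpha-q^{n+1-\alpha},
\]
where $n=D-\nu$ and $m=\max(\alpha,\beta)$. The corresponding module has
endpoint $\nu+m$, dual endpoint $\nu+\alpha+\beta$, diameter $d=n-2m+1$,
dimension $2d$, and Drinfel'd polynomial
\[
(\lambda-q^{-1}z)(\lambda-q^m)(\lambda-q^{m+1})\cdots(\lambda-q^{n-m-1}).
\]
The full statement, with all the multiplicities, is Theorem \ref{thm:main}.

\section{The Drinfel'd polynomial of a module}

\noindent
In this section we adapt the Drinfel'd polynomial to our eigenvalues. For
$i\geq0$ define
\[
\pi_i(u,v)=(u-v)(u-qv)\cdots(u-q^{i-1}v),\qquad (q;q)_i=\pi_i(1,q).
\]
We will use the $q$-binomial theorem in the form
\begin{equation}\label{eq:binom}
\pi_d(\lambda,\gamma)=\sum_{i=0}^d\gauss{d}{i}\pi_i(\kappa,\gamma)\,
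\pi_{d-i}(\lambda,\kappa).
\end{equation}

\begin{definition}\rm
A {\it module of type} $(r,t,d)$ is a Hermitian space with a tridiagonal
pair $A,A^*$ of self-adjoint operators, whose ordered eigenvalues are
$\{\theta_{t+i}\}_{i=0}^d$ and $\{q^{D-r-i}\}_{i=0}^d$. The eigenspace of
$A^*$ for $q^{D-r}$ has dimension one \cite[Theorem 1.3]{NT}. A unit vector
in this eigenspace is called a {\it top vector}.
\end{definition}

\noindent
By a {\it measure} we mean a functional on $\C[\lambda]$ of the form
$\omega(f)=\sum_j w_jf(\theta_j)$. Its {\it support} is
$\{j\,|\,w_j\neq0\}$. For $\ell\in\C[\lambda]$ let $\ell\omega$ denote the
measure $f\mapsto\omega(\ell f)$. A vector $v$ gives the measure
$\omega_v(f)=\langle f(A)v,v\rangle$.

\begin{definition}\label{def:P}\rm
Given $(r,t,d)$ put
\[
\kappa=q^{2D+1-r-t-d},\qquad \kappa'=q^{t-r-1},\qquad
\tau_i=(\lambda-\theta_t)\cdots(\lambda-\theta_{t+i-1}).
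\]
For a measure $\omega$ with support in $\{t,\ldots,t+d\}$ define
\begin{equation}\label{eq:P}
P[\omega]=\sum_{i=0}^d\frac{q^{i(D-r)}\,\omega(\tau_i)}{(q;q)_i}\,
\pi_{d-i}(\lambda,\kappa).
\end{equation}
For a module of type $(r,t,d)$ with top vector $v$, we call $P[\omega_v]$
its {\it Drinfel'd polynomial}.
\end{definition}

\noindent
The map $\omega\mapsto P[\omega]$ is linear and injective. If $\omega(1)=1$
then $P[\omega]$ is monic with degree $d$. Note also that
\begin{equation}\label{eq:theta}
q^{D-r}\theta_{t+i}=\kappa q^{d-i}+\kappa'q^i\qquad\qquad(0\leq i\leq d).
\end{equation}

\begin{lemma}\label{lem:facts}
Let $W$ denote a module of type $(r,t,d)$, with top vector $v$ and
Drinfel'd polynomial $P$. Then {\rm(i)--(v)} hold below.
\begin{itemize}
\item[\rm(i)] $P$ is a scalar multiple of the normalized Drinfel'd
polynomial from {\rm\cite[Definition 9.3]{drin}}.
\item[\rm(ii)] The data $r,t,d,P$ determines $W$ up to isomorphism.
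\item[\rm(iii)] The least and greatest elements in the support of
$\omega_v$ are $t$ and $t+d$.
\item[\rm(iv)] If $W$ is thin then $P=\pi_d(\lambda,\gamma)$ for some
$\gamma\in\C$.
\item[\rm(v)] If $W$ is not thin then $\dim W\geq2d$, with equality exactly
when the shape is $(1,2,\ldots,2,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \cite[Section 2]{INT} the split sequence of $W$ is
\[
\zeta_i=\omega_v(\tau_i)\prod_{h=1}^i(q^{D-r}-q^{D-r-h}).
\]
The parameter called $q$ in \cite{drin} is our $q^{1/2}$, and in the notation
of that paper $b^*=0$, $cc^*=\kappa$. So the normalized Drinfel'd polynomial is
$\sum_i\zeta_i\hat p_{i+1}\cdots\hat p_d$ with
$\hat p_h=q^{-h}(q^h-1)^2(\kappa q^{d-h}-\lambda)$. Dividing by the leading
coefficient gives (\ref{eq:P}).

\noindent(ii) The polynomial $P$ determines the split sequence. The two
eigenvalue sequences and the split sequence determine $W$
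\cite[Theorem 1.6]{NT}.

\noindent(iii) We have $\zeta_d\neq0$ \cite[Theorem 3.1]{INT}, so $t+d$ is
in the support. Reverse the ordering of the eigenvalues of $A$ to get the
same for $t$.

\noindent(iv) This is \cite[Proposition 9.9(ii)]{drin}.

\noindent(v) Let $\{\rho_i\}_{i=0}^d$ denote the shape. Since $q$ is not a
root of unity, $\sum_i\rho_i\lambda^i$ is a product of polynomials
$1+\lambda+\cdots+\lambda^{s}$ with $s\geq1$ \cite{aug}. There are at least
two factors, so $\rho_i\geq2$ for $1\leq i\leq d-1$.
\end{proof}

\begin{lemma}\label{lem:sum}
With reference to Definition \ref{def:P}, let $v$ denote a unit vector such
that $\omega_v$ has support in $\{t,\ldots,t+d\}$. Then the sum $\Sigma$ of
the roots of $P[\omega_v]$ satisfies
\[
q(q-1)\Sigma=(q-1)^2q^{-r}\langle Bv,v\rangle+2q^{D+1-r}-q\kappa-q\kappa'.
\]
\end{lemma}
\begin{proof}
By (\ref{eq:P}),
$\Sigma=\kappa[d]+q^{D-r}(\langle Av,v\rangle-\theta_t)/(q-1)$. Evaluate
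this using (\ref{eq:theta}) and Definition \ref{def:A}.
\end{proof}

\noindent
The next lemma is our main tool. It describes the effect on $P[\omega]$ of
a Christoffel transformation.

\begin{lemma}\label{lem:chr}
With reference to Definition \ref{def:P}, assume $d\geq1$ and
$P[\omega]=\pi_d(\lambda,\gamma)$. Put
$S=q^{r-D}(q^d-1)\pi_{d-1}(\lambda,q\gamma)$. Then
\begin{align}
P[(\lambda-\theta_{t+d})\omega]&=(\gamma-\kappa')(\lambda-\kappa)S,
\label{eq:c1}\\
P[(\lambda-\theta_{t})\omega]&=(\gamma-\kappa)(\lambda-\kappa')S.
\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
Let $a_i$ (resp. $a_i'$) denote the coefficient of
$\pi_{d-i}(\lambda,\kappa)$ in $P[\omega]$ (resp.
$P[(\lambda-\theta_{t+d})\omega]$), and put $a_{d+1}=0$. By (\ref{eq:binom}),
$a_i=\gauss{d}{i}\pi_i(\kappa,\gamma)$. Therefore
\[
(1-q^{i+1})a_{i+1}=(1-q^{d-i})(\kappa-\gamma q^i)a_i.
\]
We have
$(\lambda-\theta_{t+d})\tau_i=\tau_{i+1}+(\theta_{t+i}-\theta_{t+d})\tau_i$.
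By this and (\ref{eq:theta}),
\begin{align*}
q^{D-r}a'_i&=(1-q^{i+1})a_{i+1}+(q^{d-i}-1)(\kappa-\kappa'q^i)a_i\\
&=(\gamma-\kappa')(q^d-1)\gauss{d-1}{i}\pi_i(q\kappa,q\gamma).
\end{align*}
Also $\pi_{d-i}(\lambda,\kappa)=(\lambda-\kappa)\pi_{d-1-i}(\lambda,q\kappa)$
for $i<d$. Summing with (\ref{eq:binom}) gives (\ref{eq:c1}). To get
(\ref{eq:c2}), add to (\ref{eq:c1}) the equation
\[
(\theta_{t+d}-\theta_t)P[\omega]=(\kappa'-\kappa)(\lambda-\gamma)S.
\]
\end{proof}

\section{The subspace lattice}

\noindent
The material in this section goes back to Dunkl \cite{Dunkl}; see also
\cite{Wat}. For an $n$-dimensional vector space $\Omega$ over $\F_q$, let
$\cP(\Omega)$ denote the Hermitian space that has the subspaces of $\Omega$
as an orthonormal basis. It is graded by dimension, with homogeneous
components $\cP_i(\Omega)$. Let $L$ denote the operator that sends a
subspace to the sum of its hyperplanes, and let $R$ denote its adjoint. On
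$\cP_i(\Omega)$,
\begin{equation}\label{eq:LR}
LR-RL=[n-i]-[i].
\end{equation}
For $0\leq\alpha\leq n/2$ the {\it chain} $\Lambda(n,\alpha)$ is the graded
space with orthonormal basis $\{c_i\}_{i=\alpha}^{n-\alpha}$, such that $c_i$
has degree $i$ and
\begin{equation}\label{eq:chain}
Lc_i=\bigl(q^\alpha[i-\alpha][n+1-\alpha-i]\bigr)^{1/2}c_{i-1}.
\end{equation}
For other values of $\alpha$ we put $\Lambda(n,\alpha)=0$. By \cite{Dunkl},
\begin{equation}\label{eq:dec}
\cP(\Omega)\cong\bigoplus_{0\leq\alpha\leq n/2}
S^\alpha(\Omega)\otimes\Lambda(n,\alpha),
\end{equation}
where the $S^\alpha(\Omega)$ are mutually nonisomorphic irreducible
$GL(\Omega)$-modules with dimension
\[
f(n,\alpha)=\gauss{n}{\alpha}-\gauss{n}{\alpha-1}.
\]

\noindent
Fix a nontrivial additive character $\psi$ of $\F_q$. Let $Z$ denote a
subspace of $\Omega$ with dimension $a$ and codimension $b$. Choose a
complement of $Z$ and identify it with $\Omega/Z$. The group
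$N={\rm Hom}(\Omega/Z,Z)$ acts on $\Omega$, with $g$ acting as $1+g$. For
$\chi\in{\rm Hom}(Z,\Omega/Z)$, the {\it $\chi$-component} of an $N$-module
is the subspace on which each $g$ acts as $\psi(-{\rm tr}\,\chi g)$. For a
subspace $y$ of $\Omega$ we write
\[
y_0=y\cap Z,\qquad \bar y=(y+Z)/Z,\qquad i=\dim y_0,\qquad j=\dim\bar y.
\]

\begin{lemma}\label{lem:dunkl}
The $\chi$-component of $\cP(\Omega)$ is isometric to
$\cP(\ker\chi)\otimes\cP({\rm coker}\,\chi)$. Here
$y_0\otimes(\bar y/{\rm im}\,\chi)$ corresponds to a vector supported on the
subspaces with the given $y_0,\bar y$, and
\begin{equation}\label{eq:L}
L=q^{j/2}\,L\otimes1+q^{(a-i)/2}\,1\otimes L.
\end{equation}
The isometry commutes with each element of $GL(Z)\times GL(\Omega/Z)$ that
fixes $\chi$.
\end{lemma}
\begin{proof}
The subspaces with given $y_0,\bar y$ form one $N$-orbit of size
$q^{j(a-i)}$, with stabilizer $\{g\,|\,g\bar y\subseteq y_0\}$. The character
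is trivial on this stabilizer if and only if $y_0\subseteq\ker\chi$ and
${\rm im}\,\chi\subseteq\bar y$. In that case the orbit contributes one unit
vector
\[
q^{-j(a-i)/2}\sum_g\psi({\rm tr}\,\chi g)\,(1+g)(y_0\oplus\bar y),
\]
where $g$ runs through coset representatives. We apply $L$ to this vector.
A hyperplane $y'$ of $y$ has $\bar y'=\bar y$ or $y_0'=y_0$. In the first case
$y'$ lies in exactly one member of the orbit, and comparing normalizations
gives the factor $q^{j/2}$. In the second case $y'$ lies in $q^{a-i}$ members
of the orbit. On these the character is constant if
${\rm im}\,\chi\subseteq\bar y'$, and has sum zero otherwise. This gives the
factor $q^{(a-i)/2}$. The last assertion is clear from the displayed vector.
\end{proof}

\noindent
Let $\chi$ have rank $\nu$. By (\ref{eq:dec}) the $\chi$-component is a direct
sum of spaces
\begin{equation}\label{eq:prod}
\Lambda(a-\nu,\alpha)\otimes\Lambda(b-\nu,\beta).
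\end{equation}
On (\ref{eq:prod}) the operator $L$ acts by (\ref{eq:L}) and the degree is
$i+j$, where $i$ and $j-\nu$ are the degrees in the two factors. By a
{\it slice} we mean a homogeneous component of (\ref{eq:prod}).

\begin{lemma}\label{lem:slice}
The space {\rm(\ref{eq:prod})} is the direct sum of the chains
\[
\Lambda(a+b,\nu+\alpha+\beta+p),\qquad
0\leq p\leq\min(a-\nu-2\alpha,\;b-\nu-2\beta).
\]
A slice has a basis indexed by consecutive values of $i$, on which $RL$ is
tridiagonal with nonzero entries next to the diagonal. The first and last
basis vectors have a nonzero projection on each chain that meets the slice.
\end{lemma}
\begin{proof}
The space is a graded subspace of $\cP(\Omega)$ that is invariant under $L,R$.
So it is a direct sum of chains, and these are found by comparing dimensions in
each degree. The second assertion follows from (\ref{eq:chain}), (\ref{eq:L}).
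It implies that the first and last basis vectors each generate the slice under
$RL$, and this gives the third assertion.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $C$ have dimension $n$ and let $0\leq\beta\leq n/2$. For each of the
$GL(C)$-modules
\[
\bigoplus_{0\neq\xi\in C^*}\cP(\ker\xi),\qquad\qquad
\bigoplus_{0\neq c\in C}\cP(C/\F_qc),
\]
the multiplicity space of $S^\beta(C)$ is
$\Lambda(n-1,\beta)\oplus\Lambda(n-1,\beta-1)$.
\end{lemma}
\begin{proof}
Assume $n\geq1$, since otherwise both sides vanish. The first module is
induced from the stabilizer $N\rtimes GL(Z)$ of $\xi$, where $Z=\ker\xi$ and
$N$ acts trivially on $\cP(Z)$. By Lemma \ref{lem:dunkl} the $N$-invariants in
$\cP_k(C)$ form the $GL(Z)$-module $\cP_k(Z)\oplus\cP_{k-1}(Z)$. Compare
$k=\beta$ with $k=\beta-1$, using (\ref{eq:dec}). We find that the
$N$-invariants in $S^\beta(C)$ form $S^\beta(Z)\oplus S^{\beta-1}(Z)$, where a
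term is omitted if it is undefined. Now apply Frobenius reciprocity. The second
module is treated in the same way, with the line $\F_qc$ as the subspace in
Lemma \ref{lem:dunkl}.
\end{proof}

\section{The Grassmann graph}

\noindent
The modules in this section are known \cite{LIW,Ter}. We derive them in order
to obtain their Drinfel'd polynomials. Observe that $V=\cP_{D+1}(F)$, and that
$B=RL$ on $V$.

\begin{lemma}\label{lem:thin}
For a subspace $Z$ of $F$, let $A^*_Z$ denote the diagonal operator on $V$ with
$(y,y)$-entry $q^{\dim(y\cap Z)-1}$. Then on each irreducible submodule for
$A,A^*_Z$, these operators form a thin tridiagonal pair.
\end{lemma}
\begin{proof}
The space $V$ is a direct sum of slices. By Lemma \ref{lem:slice} these are
irreducible and thin, and $A$ is tridiagonal on the eigenspaces of $A_Z^*$.
The number $q^{\dim(y\cap Z)}$ is an affine function of the number of
one-dimensional subspaces of $Z$ contained in $y$. So as a function of $y$ it
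lies in the sum of the eigenspaces of $A$ for $\theta_0,\theta_1$. Since
$\Gamma$ is $Q$-polynomial, multiplication by such a function is block
tridiagonal on the eigenspaces of $A$ \cite[Sections 2.3, 2.7]{BCN}.
\end{proof}

\begin{definition}\label{def:W}\rm
Let $\mathcal W$ denote the set of triples $(\nu,\alpha,\beta)$ of nonnegative
integers such that $2\alpha\leq D+1-\nu$ and $2\beta\leq D-\nu$. For such a
triple let $W(\nu,\alpha,\beta)$ denote the slice of (\ref{eq:prod}) with
degree $D+1$, for $\Omega=F$ and $Z=x$. Put
\[
g(\nu,\alpha,\beta)=\gauss{D+1}{\nu}\gauss{D}{\nu}|GL_\nu(\F_q)|\,
f(D+1-\nu,\alpha)\,f(D-\nu,\beta).
\]
For triples outside $\mathcal W$ we put $W(\nu,\alpha,\beta)=0$.
\end{definition}

\begin{proposition}\label{prop:grass}
The module $V$ is the direct sum of the $W(\nu,\alpha,\beta)$, each taken
$g(\nu,\alpha,\beta)$ times. With $m=\max(\alpha,\beta)$, the module
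$W(\nu,\alpha,\beta)$ is irreducible and thin, with
\[
r=\nu+m,\qquad t=\nu+\alpha+\beta,\qquad
d=\min(D+1-\nu-2\alpha,\;D-\nu-2\beta),
\]
and its Drinfel'd polynomial is $\pi_d(\lambda,q^m)$.
\end{proposition}
\begin{proof}
We have $A^*=A^*_x$. The multiplicity is obtained by counting the maps $\chi$
of rank $\nu$ and using (\ref{eq:dec}). On the slice, $j=\partial(x,y)$ and
$i=D+1-j$. The least value of $j$ is $\nu+m$. By (\ref{eq:chain}), $B$ has
eigenvalue $q^s[D+1-s]^2$ on the part of $\Lambda(2D+1,s)$ in degree $D+1$. So
Lemma \ref{lem:slice} gives $t,d$. For a top vector $v$, by (\ref{eq:L}),
\begin{align*}
q^{-r}\langle Bv,v\rangle={}&q^\alpha[D+1-\alpha-r][m-\alpha+1]
+q^\beta[m-\beta][D+1-\beta-r].
\end{align*}
Consequently
\[
(q-1)^2q^{-r}\langle Bv,v\rangle+2q^{D+1-r}
=q^{D+2-\nu-\alpha}+q^{D+1-\nu-\beta}+q\kappa'-q^{m+1}.
\]
The first two terms on the right are $q\kappa$ and $q^{m+d+1}$ in some order.
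By Lemma \ref{lem:sum} the roots have sum $q^m[d]$. The result now follows from
Lemma \ref{lem:facts}(iv).
\end{proof}

\section{Comparing the two graphs}

\noindent
Put $x_0=x\cap H$. Choose $e\in x\setminus H$ and a complement $H_1$ of $x_0$
in $H$. We identify $F/x_0$ with $H_1\oplus\F_qe$. The group
$N={\rm Hom}(F/x_0,x_0)$ stabilizes $H$ and $x$. So it acts on $V$ and
$\tilde V$, and it commutes with $A,A^*$.

\begin{assumption}\label{as:M}\rm
Let $\chi:x_0\to F/x_0$ denote a linear map of rank $\nu$ whose image lies in
$H_1$. Put $K=\ker\chi$, and let $C$ denote a complement of ${\rm im}\,\chi$ in
$H_1$. Both $K,C$ have dimension $n=D-\nu$. Let $G=GL(K)\times GL(C)$ act on $F$,
trivially on $e$, on ${\rm im}\,\chi$, and on a chosen complement of $K$ in $x_0$.
Fix integers $0\leq\alpha,\beta\leq n/2$. Let $M$ (resp. $\tilde M$) denote the
multiplicity space of $S^\alpha(K)\otimes S^\beta(C)$ in the $\chi$-component of
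$V$ (resp. $\tilde V$).
\end{assumption}

\noindent
The group $G$ fixes $H,x,\chi$, so $M$ and $\tilde M$ are modules for $A,A^*$.
We view them as submodules of $V$ and $\tilde V$, by evaluating at a fixed unit
vector of $S^\alpha(K)\otimes S^\beta(C)$.

\begin{lemma}\label{lem:common}
There exists a module $V'$ such that
\[
V\cong V'\oplus\bigoplus_{\chi,\alpha,\beta}M^{\oplus f(n,\alpha)f(n,\beta)},
\qquad
\tilde V\cong V'\oplus\bigoplus_{\chi,\alpha,\beta}
\tilde M^{\oplus f(n,\alpha)f(n,\beta)},
\]
where $\chi,\alpha,\beta$ range as in Assumption \ref{as:M}.
\end{lemma}
\begin{proof}
The spans of $X^\pm$ lie in $\cP(H)$. The $\chi$-component of $\cP(H)$ is zero
unless ${\rm im}\,\chi\subseteq H_1$, in which case it is $\cP(K)\otimes\cP(C)$
by Lemma \ref{lem:dunkl}. Therefore all the other $\chi$-components, and all
the other $G$-isotypic components, lie in the span of $X^0$. Let $V'$ denote
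their sum. It is invariant under $A,A^*$ for both graphs. The two actions agree,
since the two graphs have the same function $\partial$ on $X^0$.
\end{proof}

\begin{lemma}\label{lem:M}
Under Assumption \ref{as:M},
\begin{align*}
M\cong{}&W(\nu,\alpha,\beta)\oplus W(\nu,\alpha+1,\beta)\\
&\oplus W(\nu+1,\alpha,\beta)\oplus W(\nu+1,\alpha,\beta-1).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dunkl} for $x_0\subseteq F$, the $\chi$-component of $\cP(F)$
is $\cP(K)\otimes\cP(C\oplus\F_qe)$. We have $\dim(y\cap x)=i+\epsilon$, where
$\epsilon=1$ if $e\in\bar y$ and $\epsilon=0$ otherwise. Apply Lemma
\ref{lem:dunkl} again, to $\F_qe\subseteq C\oplus\F_qe$. The components are now
indexed by $c\in C$. Below, a subscript on $L$ shows the factor on which it acts.

For $c=0$ we get $\cP(K)\otimes\cP(\F_qe)\otimes\cP(C)$. With $j'$ the degree in
the last factor,
\[
L=q^{(\nu+j')/2}L'+q^{(D+1-i-\epsilon)/2}L_C,\qquad
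L'=q^{\epsilon/2}L_K+q^{(n-i)/2}L_{e}.
\]
By Lemma \ref{lem:slice} for $K\subseteq K\oplus\F_qe$, the space
$\Lambda(n,\alpha)\otimes\Lambda(1,0)$ with the operator $L'$ is
$\Lambda(n+1,\alpha)\oplus\Lambda(n+1,\alpha+1)$. Comparing with (\ref{eq:L})
for $Z=x$, we obtain the first two summands.

For $c\neq0$ we get $\cP(K)\otimes\cP(C/\F_qc)$, with $\epsilon=0$ and
\[
L=q^{j/2}L_K+q^{(D+1-i)/2}L_{C/\F_qc}.
\]
This is (\ref{eq:L}) for $Z=x$ and rank $\nu+1$. Lemma \ref{lem:ind} now gives
the last two summands.
\end{proof}

\section{The module $\tilde M$}

\noindent
Our next goal is to describe $\tilde M$. For $\xi\in H^*$ and a $D$-dimensional
subspace $U\subseteq\ker\xi$ put
\[
f_{U,\xi}=q^{-D/2}\sum_{p\in H/U}\psi(\xi(p))\,\bigl(U+\F_q(e+p)\bigr).
\]
These are the vectors from Lemma \ref{lem:dunkl} for $H\subseteq F$. They
identify the span of $X^0$ with $\bigoplus_\xi\cP_D(\ker\xi)$.

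\begin{lemma}\label{lem:B}
Let $u=\sum_\xi u_\xi$ lie in the span of $X^0$, and let $w$ lie in the span of
$X^-$. Then for $\tilde\Gamma$,
\begin{equation}\label{eq:B}
\langle B(u+w),u+w\rangle=q\sum_\xi\|Lu_\xi\|^2+\|q^{D/2}u_0+Rw\|^2.
\end{equation}
Here $L$ acts in $\cP(\ker\xi)$ and $R$ acts in $\cP(H)$. The same holds for
$\Gamma$, with $w$ in the span of $X^+$ and $Rw$ replaced by $Lw$.
\end{lemma}
\begin{proof}
For $\Gamma$ the left side is the squared norm of $L(u+w)$ in $\cP(F)$, and
(\ref{eq:L}) gives the result. For $\tilde\Gamma$ the $(X^0,X^0)$-block of $B$
is the same as for $\Gamma$. The $(X^-,X^-)$-block is $LR$. A vertex $w\in X^-$
is adjacent to $y\in X^0$ if and only if $w\subseteq y\cap H$, so the
$(X^0,X^-)$-block sends $w$ to $q^{D/2}Rw$ in the summand $\xi=0$.
\end{proof}

\noindent
Adopt Assumption \ref{as:M}. Let $\{c_i\}$ and $\{c'_j\}$ denote the bases of
$\Lambda(n,\alpha)$ and $\Lambda(n,\beta)$. Put $\sigma_i=q^i+q^{n+1-i}$. Then
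$\sigma_i=\sigma_{n+1-i}$, and $\sigma_i$ is strictly decreasing for
$0\leq i\leq n/2$. By (\ref{eq:chain}),
\begin{equation}\label{eq:sig}
(q-1)^2\|Lc_i\|^2=\sigma_\alpha-\sigma_i,\qquad
(q-1)^2\|Lc'_j\|^2=\sigma_\beta-\sigma_j.
\end{equation}
By Lemma \ref{lem:ind}, the multiplicity space of $S^\beta(C)$ in
$\bigoplus_{\xi\in C^*}\cP(\ker\xi)$ is
\[
\Lambda^\sharp=\Lambda(n,\beta)\oplus\Lambda(n-1,\beta)\oplus\Lambda(n-1,\beta-1),
\]
where the first summand comes from $\xi=0$. Consider the map that sends a
subspace of $C$ to the sum of its copies in those $\cP(\ker\xi)$ in which it
occurs. This map commutes with $GL(C)$ and with $R$. It induces a map
$\iota:\Lambda(n,\beta)\to\Lambda^\sharp$.

\begin{lemma}\label{lem:iota}
For $\beta\leq j\leq n-\beta$ with $j<n$,
\[
\|\iota c'_j\|^2=q^{n-j},\qquad
\|L\iota c'_j\|^2=q^{n-j-1}\bigl(\|Lc'_j\|^2+q^j-1\bigr).
\]
\end{lemma}
\begin{proof}
A $j$-dimensional subspace of $C$ lies in $\ker\xi$ for exactly $q^{n-j}$
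functionals $\xi$. This gives the first equation. Applying (\ref{eq:LR}) for
each $\xi$,
\[
\|L\iota c'_j\|^2=\|\iota Rc'_j\|^2+q^{n-j}[j]-[n-j]-(q^{n-j}-1)[n-1-j].
\]
Moreover $\|\iota Rc'_j\|^2=q^{n-j-1}(\|Lc'_j\|^2+[n-j]-[j])$. Combine these
equations.
\end{proof}

\begin{lemma}\label{lem:model}
Under Assumption \ref{as:M} we have $\tilde M=M^0\oplus M^-$ and
$M=M^0\oplus M^+$. The summands are supported on $X^0,X^\pm$ and are described
as follows.
\begin{itemize}
\item[\rm(i)] $M^0$ is the part of $\Lambda(n,\alpha)\otimes\Lambda^\sharp$ in
which the two degrees $i,j'$ have sum $n$.
\item[\rm(ii)] $M^\pm$ is the part of $\Lambda(n,\alpha)\otimes\Lambda(n,\beta)$
in which $i,j'$ have sum $n\pm1$.
\item[\rm(iii)] The operator $L$ in {\rm(\ref{eq:B})} acts as
$q^{(\nu+j')/2}L\otimes1+q^{(D-i)/2}1\otimes L$, and $R$ as its adjoint.
\item[\rm(iv)] The operator $A^*$ preserves $i$. It acts as $q^i$ on $M^-$ and as
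$q^{i-1}$ on $M^+$. On $M^0$ it acts as $q^i$ on $c_i\otimes\iota c'_{n-i}$, and
as $q^{i-1}$ on the orthogonal complement of these vectors.
\end{itemize}
\end{lemma}
\begin{proof}
The character $\chi$ is trivial on the subgroup ${\rm Hom}(F/H,x_0)$ of $N$. So
only those $\xi$ that vanish on $x_0$ contribute. For such $\xi$ apply Lemma
\ref{lem:dunkl} to $x_0\subseteq\ker\xi$. The $\chi$-component is zero unless
$\xi$ vanishes on ${\rm im}\,\chi$, and then we may view $\xi\in C^*$. Together
with Lemma \ref{lem:dunkl} for $x_0\subseteq H$, this gives (i)--(iii).

Concerning (iv), for $y\in X^\pm$ we have $\dim(y\cap x)=i$, and the assertions
follow from the formula for $\partial$. Next let $y=U+\F_q(e+p)$, so that
$i=\dim(U\cap x_0)$. Then $\dim(y\cap x)$ is $i+1$ if $p\in U+x_0$, and $i$
otherwise. Consider the span of the $q^i$ vectors $f_{U,\xi}$ for which $\xi$
vanishes on $U+x_0$. It consists of the functions of $p$ modulo $U+x_0$. Those
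supported on $p\in U+x_0$ are the multiples of $\sum_\xi f_{U,\xi}$, and (iv)
follows.
\end{proof}

\begin{lemma}\label{lem:equal}
Under Assumption \ref{as:M}, suppose $\alpha=\beta$. Then $\tilde M\cong M$.
\end{lemma}
\begin{proof}
For $\alpha\leq i\leq n-1-\alpha$, the vectors $w_i=c_i\otimes c'_{n-1-i}$ form
an orthonormal basis for $M^-$, and the vectors $w_i^+=c_{i+1}\otimes c'_{n-i}$
form one for $M^+$. The operator $A^*$ acts as $q^i$ on both. By (\ref{eq:sig}),
$\|Lc_{i+1}\|=\|Lc'_{n-i}\|$. So $Rw_i=Lw_i^+$ by Lemma \ref{lem:model}(iii).
By Lemma \ref{lem:B}, the isometry that fixes $M^0$ and sends $w_i\mapsto w_i^+$
commutes with $B$.
\end{proof}

\begin{assumption}\label{as:neq}\rm
Adopt Assumption \ref{as:M} and suppose $\alpha\neq\beta$. Put
\begin{gather*}
m=\max(\alpha,\beta),\qquad l=\min(\alpha,\beta),\qquad k=n-m,\qquad
\Delta=\sigma_l-\sigma_m>0,\\
r=\nu+m,\qquad t=\nu+\alpha+\beta,\qquad d=n-2m+1.
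\end{gather*}
Thus $D-r=k$, $\kappa=q^{n-l}$, and $\kappa'=q^{l-1}$. Define
\begin{equation}\label{eq:Theta}
\Theta(z)=z^2-\sigma_\alpha z+q^{n+1}+\sigma_\alpha-\sigma_\beta.
\end{equation}
\end{assumption}

\begin{lemma}\label{lem:top}
Under Assumption \ref{as:neq}, the dimension of $\tilde M$ is $4d$ if $\beta\geq1$
and $3d$ if $\beta=0$. The largest eigenvalue of $A^*$ on $\tilde M$ is $q^{k}$.
Its eigenspace has an orthonormal basis $v_0,v_1$, where
$v_1=q^{-k/2}c_k\otimes\iota c'_m$ and
\[
v_0=\begin{cases}
c_k\otimes c'_{m-1}\in M^-&\text{if $\alpha>\beta$},\\
c_{k+1}\otimes c''\in M^0&\text{if $\alpha<\beta$}.
\end{cases}
\]
Here $c''$ is the basis vector of lowest degree in $\Lambda(n-1,\beta-1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:model}, $\tilde M$ is the sum of four slices. In each slice $i$
ranges over the following interval.
\begin{center}
\begin{tabular}{c|cc}
slice&$\alpha>\beta$&$\alpha<\beta$\\\hline
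$M^-$&$[m,k]$&$[m-1,k-1]$\\
$M^0$, from $\Lambda(n,\beta)$&$[m,k]$&$[m,k]$\\
$M^0$, from $\Lambda(n-1,\beta)$&$[m,k]$&$[m+1,k]$\\
$M^0$, from $\Lambda(n-1,\beta-1)$&$[m,k]$&$[m,k+1]$
\end{tabular}
\end{center}
The last slice is absent if $\beta=0$. The result follows from the table and
Lemma \ref{lem:model}(iv).
\end{proof}

\begin{lemma}\label{lem:Z}
Under Assumption \ref{as:neq}, let $B_0$ denote the compression of $B$ to the
span of $v_0,v_1$, and put
\[
J=q^mI+\frac{(q-1)^2q^{-r}B_0-\Delta I}{q-1}.
\]
Then $\langle Jv_0,v_0\rangle=q^m$ and $\langle Jv_0,v_1\rangle\neq0$. The
characteristic polynomial of $J$ is $\Theta$.
\end{lemma}
\begin{proof}
We use (\ref{eq:B}), (\ref{eq:sig}), and Lemmas \ref{lem:iota}, \ref{lem:model}.
The component of $v_1$ for $\xi=0$ is $q^{-k/2}c_k\otimes c'_m$. So
\[
\langle Bv_1,v_1\rangle=q\|Lv_1\|^2+q^{r}
=q^r\bigl(q\|Lc_k\|^2+\|Lc'_m\|^2+q^m\bigr).
\]
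We have $q\sigma_k=\sigma_m+(q^2-1)q^m$ and
$\Delta=\sigma_\alpha+\sigma_\beta-2\sigma_m$. It follows that
$\langle Jv_1,v_1\rangle=\sigma_\alpha-q^m$.

Suppose $\alpha>\beta$. Then $Rc_k=0$, so
$Rv_0=q^{r/2}\|Lc'_m\|\,c_k\otimes c'_m$. Hence
\[
\langle Bv_0,v_0\rangle=q^r\|Lc'_m\|^2,\qquad
\langle Bv_0,v_1\rangle=q^r\|Lc'_m\|.
\]
Here $(q-1)^2\|Lc_m'\|^2=\Delta$. So $\langle Jv_0,v_0\rangle=q^m$ and
$|\langle Jv_0,v_1\rangle|^2=\Delta$.

Suppose $\alpha<\beta$. Then $Lv_0=q^{(r-1)/2}\|Lc_{k+1}\|\,c_k\otimes c''$. The
part of $\Lambda^\sharp$ in degree $m-1$ is spanned by $c''$. So $L\iota c'_m$ is
a multiple of $c''$, with squared norm $q^{k-1}(q^m-1)$. Hence
\[
\langle Bv_0,v_0\rangle=q^r\|Lc_{k+1}\|^2,\qquad
|\langle Bv_0,v_1\rangle|^2=q^{2r}(q^m-1)\|Lc_{k+1}\|^2.
\]
Here $(q-1)^2\|Lc_{k+1}\|^2=\Delta$. So $\langle Jv_0,v_0\rangle=q^m$ and
$|\langle Jv_0,v_1\rangle|^2=(q^m-1)\Delta$.

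In both cases $J$ has trace $\sigma_\alpha$ and determinant
$q^{n+1}+\sigma_\alpha-\sigma_\beta$.
\end{proof}

\noindent
In particular $\Theta$ has two distinct real roots. We record some values that
are not roots.

\begin{lemma}\label{lem:roots}
Under Assumption \ref{as:neq}, none of
$q^\alpha,q^{n+1-\alpha},q^\beta,q^{n+1-\beta}$ is a root of $\Theta$, with the
single exception that $\Theta(1)=0$ when $\beta=0$. If $\beta\geq1$ then
$\Theta(1)\neq0$.
\end{lemma}
\begin{proof}
At the first two values $\Theta(z)=\sigma_\alpha-\sigma_\beta$. At the last two
$\Theta(z)=(\sigma_\beta-\sigma_\alpha)(z-1)$. Also
$\Theta(1)=\sigma_0-\sigma_\beta$.
\end{proof}

\section{The Drinfel'd polynomials for $\tilde M$}

\noindent
Assumption \ref{as:neq} is in force throughout this section, and $P[\,\cdot\,]$
refers to the $(r,t,d)$ given there. We first compute $P[\omega_{v_0}]$. To do
this we bring in an operator $A^\circ$ which, unlike $A^*$, forms only thin pairs
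with $A$. The polarity in the next proof is the one used in \cite{Mun} to relate
the two graphs by switching.

\begin{definition}\rm
Let $A^\circ$ denote the diagonal operator on $\tilde V$ with $(y,y)$-entry
$q^{c-1}$, where $c$ is the codimension of $(y\cap H)+x_0$ in $H$.
\end{definition}

\begin{lemma}\label{lem:aux}
On each irreducible submodule of $\tilde V$ for $A,A^\circ$, these operators form
a thin tridiagonal pair.
\end{lemma}
\begin{proof}
Both operators preserve the summands $\cP_D(\ker\xi)$ for $\xi\neq0$, and the
summand $\cP_D(H)\oplus\cP_{D-1}(H)$. On the former they act as $A,A^*_{x_0}$ do
for $\Gamma$. For the latter, choose a polarity $\perp$ of $H$. It sends this
summand to the summand $\cP_D(H)\oplus\cP_{D+1}(H)$ of $V$. It swaps $L,R$, and
$LR=RL$ on $\cP_D(H)$ by (\ref{eq:LR}). So it commutes with $A$, by Lemma
\ref{lem:B}. Since $\dim(U^\perp\cap x_0^\perp)$ is the codimension of $U+x_0$,
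it carries $A^\circ$ to $A^*_{x_0^\perp}$. Now apply Lemma \ref{lem:thin}.
\end{proof}

\begin{lemma}\label{lem:supp}
The measure $\omega_{v_0}$ has support $\{t,t+1,\ldots,t+d\}$.
\end{lemma}
\begin{proof}
By the table in the proof of Lemma \ref{lem:top}, $v_0$ is the last basis vector
of its slice. We apply Lemma \ref{lem:slice}.

Suppose $\alpha<\beta$. The slice lies in degree $D$ of
$\Lambda(n,\alpha)\otimes\Lambda(n-1,\beta-1)$. So $v_0$ has a nonzero projection
on $\Lambda(2D-1,s)$ exactly for $t-1\leq s\leq t+d-1$. On that chain $B=qRL$ has
eigenvalue $q^{s+1}[D-s]^2$, which corresponds to $\theta_{s+1}$.

Suppose $\alpha>\beta$. The slice lies in degree $D-1$ of
$\Lambda(n,\alpha)\otimes\Lambda(n,\beta)$. So $v_0$ has a nonzero projection on
$\Lambda(2D,s)$ exactly for $t\leq s\leq t+d-1$, and here $t+d-1\leq D-1$. By
(\ref{eq:B}), $B$ acts on degrees $D,D-1$ of that chain as
\[
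\begin{pmatrix}qh+q^D&(q^Dh)^{1/2}\\(q^Dh)^{1/2}&h\end{pmatrix},
\qquad h=q^s[D-s][D+1-s]\neq0.
\]
The eigenvalues are $q^s[D+1-s]^2$ and $q^{s+1}[D-s]^2$, which correspond to
$\theta_s$ and $\theta_{s+1}$. Both occur in the vector of degree $D-1$.
\end{proof}

\begin{lemma}\label{lem:sumJ}
Let $v$ denote a unit vector in the span of $v_0,v_1$, such that $\omega_v$ has
support in $\{t,\ldots,t+d\}$. Then the roots of $P[\omega_v]$ have sum
\[
q^m[d-1]+q^{-1}\langle Jv,v\rangle.
\]
\end{lemma}
\begin{proof}
In Lemma \ref{lem:sum} substitute
$(q-1)^2q^{-r}\langle Bv,v\rangle=\Delta+(q-1)(\langle Jv,v\rangle-q^m)$ and
$q\kappa+q\kappa'=\sigma_l$.
\end{proof}

\begin{lemma}\label{lem:v0}
We have $P[\omega_{v_0}]=\pi_d(\lambda,q^{m-1})$. Moreover, the orthogonal
projection of $v_1$ on $\C[A]v_0$ lies in the span of $v_0,Av_0$.
\end{lemma}
\begin{proof}
The operator $A^\circ$ commutes with $N$ and $G$, so it acts on $\tilde M$. It
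acts as $q^{i-1}$ on $M^0$ and as $q^i$ on $M^-$. By the table in the proof of
Lemma \ref{lem:top}, its largest eigenvalue on $\tilde M$ is $q^k=q^{D-r}$, and
$v_0$ spans the eigenspace. Hence $v_0$ is a top vector of an irreducible
submodule $W^\circ$ for $A,A^\circ$. This module is thin by Lemma \ref{lem:aux},
so $W^\circ=\C[A]v_0$. It has type $(r,t,d)$ by Lemma \ref{lem:supp}. By Lemma
\ref{lem:facts}(iv), $P[\omega_{v_0}]=\pi_d(\lambda,\gamma)$ for some $\gamma$.
By Lemmas \ref{lem:Z} and \ref{lem:sumJ},
$\gamma[d]=q^m[d-1]+q^{m-1}$. So $\gamma=q^{m-1}$.

The projection on $W^\circ$ commutes with $A^\circ$, and $A^\circ v_1=q^{k-1}v_1$.
The eigenspace of $A^\circ$ on $W^\circ$ for $q^{k-1}$ lies in the span of
$v_0,Av_0$. This gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:main}
The module $\tilde M$ is the direct sum of two irreducible $T$-modules $Y_z$, one
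for each root $z$ of $\Theta$. They are described as follows.
\begin{itemize}
\item[\rm(i)] If $z\neq1$ then $Y_z$ has type $(r,t,d)$, dimension $2d$, and
Drinfel'd polynomial $(\lambda-q^{-1}z)\,\pi_{d-1}(\lambda,q^m)$. For $d\geq2$
its shape is $(1,2,\ldots,2,1)$.
\item[\rm(ii)] If $z=1$, so that $\beta=0$, then $Y_z\cong W(\nu,1,\alpha)$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\tilde M$ as an orthogonal direct sum of irreducible $T$-modules. By Lemma
\ref{lem:top}, exactly two summands have endpoint $r$. Their top vectors are
orthogonal eigenvectors for $B_0$, and hence for $J$. Let $Y_z$ denote the summand
whose top vector $v$ satisfies $Jv=zv$.

Since $\langle Jv_0,v_1\rangle\neq0$, we have $\langle v,v_0\rangle\neq0$. The
projection of $v_0$ on $Y_z$ is a multiple of $v$. So for $f\in\C[\lambda]$,
\[
\langle f(A)v,v_0\rangle=\langle v,v_0\rangle\,\omega_v(f).
\]
On the left we may replace $v$ by its projection on $\C[A]v_0$. By Lemma
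\ref{lem:v0} we obtain $\omega_v=\ell\,\omega_{v_0}$ for a nonzero polynomial
$\ell$ of degree at most one. Such a polynomial is a linear combination of
$\lambda-\theta_t$ and $\lambda-\theta_{t+d}$. By Lemma \ref{lem:chr} with
$\gamma=q^{m-1}$, the polynomial $P[\omega_v]$ is divisible by
$\pi_{d-1}(\lambda,q^m)$. It is monic with degree $d$, so by Lemma \ref{lem:sumJ},
\begin{equation}\label{eq:final}
P[\omega_v]=(\lambda-q^{-1}z)\,\pi_{d-1}(\lambda,q^m).
\end{equation}

Suppose $z\neq1$. If $\ell(\theta_{t+d})=0$ then $z=q\kappa=q^{n+1-l}$ by
(\ref{eq:c1}). If $\ell(\theta_t)=0$ then $z=q\kappa'=q^l$ by (\ref{eq:c2}). Both
are excluded by Lemma \ref{lem:roots}. By Lemmas \ref{lem:facts}(iii) and
\ref{lem:supp}, $Y_z$ has type $(r,t,d)$. So (\ref{eq:final}) is its Drinfel'd
polynomial. Suppose $d\geq2$ and $Y_z$ is thin. By Lemma \ref{lem:facts}(iv),
$q^{-1}z$ extends the progression $q^m,\ldots,q^{n-m-1}$, so $z=q^m$ or
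$z=q^{n+1-m}$. This is also excluded by Lemma \ref{lem:roots}. So
$\dim Y_z\geq2d$ by Lemma \ref{lem:facts}(v). This inequality is clear for $d=1$.

Suppose $z=1$. Then $l=\beta=0$ and $q^{-1}z=\kappa'$, while
$\gamma\neq\kappa$. By (\ref{eq:c2}) and since $P[\,\cdot\,]$ is injective,
$\omega_v$ is a multiple of $(\lambda-\theta_t)\omega_{v_0}$. So $Y_1$ has type
$(r,t+1,d-1)$, and $\dim Y_1\geq d$.

Compare these bounds with Lemma \ref{lem:top}. We see that the two modules $Y_z$
span $\tilde M$, and that the bounds are attained. This gives (i), and shows that
$Y_1$ is thin. On passing from $(r,t,d)$ to $(r,t+1,d-1)$, the scalar $\kappa$ is
unchanged and $\kappa'$ becomes $q\kappa'$. By Lemma \ref{lem:sum} and
(\ref{eq:final}), the roots of the Drinfel'd polynomial of $Y_1$ have sum
$q^m[d-1]$. So this polynomial is $\pi_{d-1}(\lambda,q^\alpha)$ by Lemma
\ref{lem:facts}(iv). Now (ii) follows from Lemma \ref{lem:facts}(ii) and
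Proposition \ref{prop:grass}.
\end{proof}

\section{The irreducible $T$-modules}

\noindent
We are ready to assemble our results.

\begin{definition}\rm
Let $\mathcal Y$ denote the set of triples $(\nu,\alpha,\beta)$ of nonnegative
integers such that $\alpha\neq\beta$ and $2\max(\alpha,\beta)\leq D-\nu$. For such
a triple and a root $z\neq1$ of (\ref{eq:Theta}), let $Y(\nu,\alpha,\beta;z)$
denote the module from Proposition \ref{prop:main}(i). Put
\[
h(\nu,\alpha,\beta)=\gauss{D}{\nu}^2|GL_\nu(\F_q)|\,f(D-\nu,\alpha)\,f(D-\nu,\beta),
\]
and put $h=0$ outside $\mathcal Y$. For $(\nu,\alpha,\beta)\in\mathcal W$ define
\begin{align*}
\tilde g(\nu,\alpha,\beta)={}&g(\nu,\alpha,\beta)-h(\nu,\alpha,\beta)
-h(\nu,\alpha-1,\beta)-h(\nu-1,\alpha,\beta)\\
&-h(\nu-1,\alpha,\beta+1)+\delta_{\alpha,1}\,h(\nu,\beta,0).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
Let $T$ denote the Terwilliger algebra of $\tilde\Gamma$ with respect to a vertex
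in $X^0$. Then the standard module decomposes into irreducible $T$-modules as
\begin{align*}
\tilde V\cong{}&\bigoplus_{(\nu,\alpha,\beta)\in\mathcal W}
W(\nu,\alpha,\beta)^{\oplus\tilde g(\nu,\alpha,\beta)}\\
&\oplus\bigoplus_{(\nu,\alpha,\beta)\in\mathcal Y}\;
\bigoplus_{\substack{\Theta(z)=0\\ z\neq1}}
Y(\nu,\alpha,\beta;z)^{\oplus h(\nu,\alpha,\beta)}.
\end{align*}
The types, shapes, and Drinfel'd polynomials of the summands are given in
Propositions \ref{prop:grass} and \ref{prop:main}{\rm(i)}.
\end{theorem}
\begin{proof}
The number of maps $\chi$ of rank $\nu$ in Assumption \ref{as:M} is
$\gauss{D}{\nu}^2|GL_\nu(\F_q)|$. By Lemmas \ref{lem:common} and \ref{lem:equal},
we obtain $\tilde V$ from $V$ by replacing $h(\nu,\alpha,\beta)$ copies of $M$ with
as many copies of $\tilde M$, for each $(\nu,\alpha,\beta)\in\mathcal Y$. The
modules $V$, $M$, $\tilde M$ are decomposed in Proposition \ref{prop:grass}, Lemma
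\ref{lem:M}, and Proposition \ref{prop:main}, respectively.
\end{proof}

\noindent
It remains to say when two of the summands are isomorphic.

\begin{proposition}\label{prop:iso}
Summands in Theorem \ref{thm:main} with different labels are not isomorphic,
unless both have diameter $0$ and they have the same endpoint and dual endpoint.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:facts}(ii). For $W(\nu,\alpha,\beta)$ with $d\geq1$, the
Drinfel'd polynomial gives $m=\max(\alpha,\beta)$. Then $r,t$ give $\nu$ and
$\min(\alpha,\beta)$. Finally $r+d$ is $D+1-m$ if $\alpha>\beta$, and $D-m$
otherwise. So the label is determined.

Next consider $Y=Y(\nu,\alpha,\beta;z)$, for which $r+d=D+1-m$. If $d\geq2$ then
$Y$ is not thin, so it is not in the first family. If $d=1$ then $n=2m$, and a
module of the first family with the same type has Drinfel'd root $q^m$ or
$q^{m-1}$. By Lemma \ref{lem:roots} neither equals $q^{-1}z$.

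The type and Drinfel'd polynomial of $Y$ determine $\nu,m,l,z$. So we need only
compare $(\alpha,\beta)$ with $(\beta,\alpha)$. The two polynomials (\ref{eq:Theta})
differ by $(\sigma_\beta-\sigma_\alpha)(z-2)$. A common root must be $2$, and this
forces $\sigma_l+\sigma_m=q^{n+1}+4$. If $l=0$ this says $\sigma_m=3$, which is
false. If $l\geq1$ then $n\geq4$ and
$\sigma_l+\sigma_m\leq q^n+q^{n-1}+q^2+q<q^{n+1}$.
\end{proof}

\begin{corollary}
For a base vertex in $X^0$, every irreducible $T$-module for $\tilde\Gamma$ is
thin or has shape $(1,2,\ldots,2,1)$. Nonthin modules with endpoint $r$ exist if
and only if $1\leq r\leq D-2$. The number of isomorphism classes of nonthin
modules is
\[
\sum_{n=3}^D\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor
\Bigl(2\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor+1\Bigr).
\]
\end{corollary}
\begin{proof}
The nonthin modules are the $Y(\nu,\alpha,\beta;z)$ with $1\leq m<n/2$, and these
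have endpoint $D-n+m$. For given $n,m$ there are $2m$ pairs $(\alpha,\beta)$. By
Lemma \ref{lem:roots} they give $4m-1$ modules, which are mutually nonisomorphic
by Proposition \ref{prop:iso}. Sum over $m$ and $n$.
\end{proof}

\noindent
Together with \cite{TW}, Theorem \ref{thm:main} determines the Terwilliger algebra
of the twisted Grassmann graph at every vertex. We finish with the smallest case.

\begin{example}\rm
Let $q=2$ and $D=2$, so that $\tilde\Gamma$ is strongly regular with parameters
$(155,42,17,9)$. The set $\mathcal Y$ consists of $(0,1,0)$ and $(0,0,1)$, each
with $h=2$. The polynomials $\Theta$ are $(z-1)(z-5)$ and $z^2-9z+11$. On a top
vector of $Y(\nu,\alpha,\beta;z)$ the local graph at $x$ has eigenvalue $2z-5$.
Theorem \ref{thm:main} gives the local spectrum
\[
17^{1},\quad(4+\sqrt{37})^{2},\quad5^{2},\quad3^{4},\quad(-1)^{19},\quad
(4-\sqrt{37})^{2},\quad(-3)^{12},
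\]
where the exponents are multiplicities. These $42$ numbers have sum $0$, and their
squares have sum $42\cdot17$, as they must.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFK}
S.~Bang, T.~Fujisaki, J.~H.~Koolen.
The spectra of the local graphs of the twisted Grassmann graphs.
{\em European J. Combin.} 30 (2009) 638--654.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier.
{\em Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{DK}
E.~R.~van Dam, J.~H.~Koolen.
A new family of distance-regular graphs with unbounded diameter.
{\em Invent. Math.} 162 (2005) 189--193.

\bibitem{DKT}
E.~R.~van Dam, J.~H.~Koolen, H.~Tanaka.
Distance-regular graphs.
{\em Electron. J. Combin.} (2016), Dynamic Survey DS22.

\bibitem{Dunkl}
C.~F.~Dunkl.
An addition theorem for some $q$-Hahn polynomials.
{\em Monatsh. Math.} 85 (1978) 5--37.

\bibitem{HI}
S.~Hobart, T.~Ito.
The structure of nonthin irreducible $T$-modules of endpoint 1: ladder bases and
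classical parameters.
{\em J. Algebraic Combin.} 7 (1998) 53--75.

\bibitem{INT}
T.~Ito, K.~Nomura, P.~Terwilliger.
A classification of sharp tridiagonal pairs.
{\em Linear Algebra Appl.} 435 (2011) 1857--1884; arXiv:1001.1812.

\bibitem{ITT}
T.~Ito, K.~Tanabe, P.~Terwilliger.
Some algebra related to $P$- and $Q$-polynomial association schemes.
In {\em Codes and Association Schemes}, Amer. Math. Soc., Providence, 2001,
167--192.

\bibitem{drin}
T.~Ito, P.~Terwilliger.
The Drinfel'd polynomial of a tridiagonal pair. arXiv:0805.1465.

\bibitem{aug}
T.~Ito, P.~Terwilliger.
The augmented tridiagonal algebra.
{\em Kyushu J. Math.} 64 (2010) 81--144; arXiv:0904.2889.

\bibitem{LIW}
X.~Liang, T.~Ito, Y.~Watanabe.
The Terwilliger algebra of the Grassmann scheme $J_q(N,D)$ revisited from the
viewpoint of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$.
{\em Linear Algebra Appl.} 596 (2020) 117--144.

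\bibitem{Mun}
A.~Munemasa.
Godsil--McKay switching and twisted Grassmann graphs.
{\em Des. Codes Cryptogr.} 84 (2017) 173--179.

\bibitem{NT}
K.~Nomura, P.~Terwilliger.
The structure of a tridiagonal pair.
{\em Linear Algebra Appl.} 429 (2008) 1647--1662.

\bibitem{TW}
H.~Tanaka, T.~Wang.
The Terwilliger algebra of the twisted Grassmann graph: the thin case.
{\em Electron. J. Combin.} 27 (2020), Paper 4.15.

\bibitem{Ter}
P.~Terwilliger.
The subconstituent algebra of an association scheme I, II, III.
{\em J. Algebraic Combin.} 1 (1992) 363--388; 2 (1993) 73--103, 177--210.

\bibitem{Wat}
Y.~Watanabe.
An algebra associated with a subspace lattice over a finite field and its relation
to the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$.
{\em J. Algebra} 489 (2017) 475--505.

\end{thebibliography}

\end{document}
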